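# Confidence Bands in High Dimensional Linear Models with Error-in-variables of Unknown Covariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Methods for sparse regression with mismeasured covariates rely on the covariance matrix $\Gamma$ of the errors, which must be known or estimated from additional data. We determine when this information is unnecessary and what its absence costs. Sparsity identifies the coefficients, even with Gaussian data, provided that every sparse combination of covariates can be partly predicted from the remaining ones. A condition of this kind is also necessary. If $\kappa$ measures the strength of this prediction and $r$ is the effective dimension of the predictor, the minimax rate is $\sqrt{s\log p}\,\{1/(\kappa\sqrt n)+\sqrt r/(\kappa^2n)\}$ in polynomial regimes. For fixed $\kappa$ and $r\le n$ this is the rate for known $\Gamma$.

For fixed $\kappa$ we attain the rate in polynomial time and construct honest simultaneous confidence bands. They require no replicates, external instruments or sparsity of the precision matrix, and the interval for a single coefficient has optimal length. Estimation needs the prediction property for combinations of order $s$ covariates. Root-$n$ inference needs it for combinations of order $s^2$, up to logarithmic factors.

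**Keywords:** honest confidence regions, error-in-variables, identification, many weak instruments, minimax rates.

## 1. Introduction

In genomics, finance and economics, regressions often involve thousands of covariates, each recorded with error. Ignoring the errors produces a bias that does not vanish with the sample size. Suppose there are $n$ observations and $p$ covariates, of which $s$ are relevant. If the error covariance $\Gamma$ is known, the coefficients can be estimated at the rate $\sqrt{s\log p/n}$ [5, 12, 21]. Belloni, Chernozhukov and Kaul [4] constructed simultaneous confidence bands in this model. Later work on inference includes [19], [11], which relaxes the sparsity requirements, and [16] for Poisson regression.

All these procedures take $\Gamma$, or an accurate estimate of it, as an input. This usually calls for replicates or validation data on all $p$ covariates, which are seldom available. The selector of [26] needs only a bound on the errors, but its error bound does not vanish at a fixed noise level. The approach of [27] assumes that the total variance of the true covariates is known. The need for side information appears natural, since without it the unrestricted Gaussian model is not identified even when $p=1$ [25].

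Our main contribution is a theory of estimation and inference with no such information. It has three parts.

1. *Identification.* We introduce a quantity $\kappa_k$ that measures how well combinations of $k$ observed covariates are predicted by the others. The coefficients are identified if $\kappa_{2s}>0$, and identification fails if $\kappa_s=0$ (Theorem 1).
2. *Estimation.* We find the minimax rate, including its dependence on the strength of identification (Theorem 2). When that strength is fixed, a polynomial-time algorithm attains the rate (Theorem 3).
3. *Inference.* We construct uniformly valid simultaneous bands for any set of coefficients (Theorem 4). They require $\kappa_k$ to be bounded below for some $k\gg s^2\log^2(pn)$. Root-$n$ inference is impossible if this is known only for $k\ll s^2$ (Theorem 5).

The condition holds for any design with bounded sparse eigenvalues once a random component of sufficiently large rank is added, and it allows $p\gg n$. It fails when the precision matrix of the true covariates is sparse, as assumed in [4]. Thus side information is needed in that setting, while it can be dispensed with for generic designs.

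The starting point is that covariates outside the support are valid instruments, although we do not know which they are and each may be very weak. Several earlier ideas are related. Factors of a large panel serve as instruments in [3], and low rank of the true covariates is used to remove measurement error in [1]. Sparsity yields identification with external instruments in [14, 17, 24] and under factor confounding in [28]. Our condition is an uncertainty principle in the sense of [13]. The term $\sqrt r/(\kappa^2n)$ has a counterpart for a fixed number of regressors and many valid weak instruments [8, 23], and our use of split samples goes back to [2]. The estimation algorithm is iterative hard thresholding [6, 15]. Debiasing with a vector that satisfies a sup-norm constraint is due to [20]. Here that vector has to be built from the data when the population equations are underdetermined and no sparse exact solution need exist. We build it by a restarted form of matching pursuit [22].

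Section 2 describes the model and the method. Section 3 states the results and Section 4 gives examples. The proofs are in the appendix.

## 2. Model and Method for Confidence Regions

We observe $n$ i.i.d. copies of $(y,z)$, where

$$y=x^T\beta_0+\xi,\qquad z=x+w. \tag{2.1}$$

The variables $x,w\in\mathbb R^p$ and $\xi\in\mathbb R$ are unobserved, centered and mutually uncorrelated. The matrix $\Gamma=\mathrm E[ww^T]$ is unknown. Put $\Sigma=\mathrm E[zz^T]$, $\varepsilon=y-z^T\beta_0$ and $\gamma_0=\Gamma\beta_0$. Then $\mathrm E[z\varepsilon]=-\gamma_0$, that is,

$$\mathrm E[zy]=\Sigma\beta_0-\gamma_0. \tag{2.2}$$

We assume that $\beta_0$ and $\gamma_0$ are supported on a common set of at most $s$ indices. For diagonal $\Gamma$, as in [4], this just says that $\beta_0$ is $s$-sparse. Errors with an unknown sparse correlation pattern are also covered.

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_0$ for the number of nonzero entries, and $e^j$ for the $j$th basis vector. We set $\ell=\log(pn)$.

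**Strength of identification.** Let $\rho\ge0$, and let $h$ be supported on $T\subset\{1,\dots,p\}$. Define

$$\mathcal R_\rho(h,T)=\max_{u:\,u_T=0}\{2u^T\Sigma h-u^T(\Sigma+\rho I)u\},\qquad \kappa_k^2(\rho)=\min_{|T|\le k}\ \min_{\mathrm{supp}(h)\subset T,\ \|h\|=1}\mathcal R_\rho(h,T).$$

Thus $\mathcal R_\rho(h,T)$ is the variance of $z^Th$ explained by a ridge regression on the covariates outside $T$, net of the penalty. It depends only on the law of the observed covariates. We have $\kappa_k(\rho)>0$ exactly when every block $\Sigma_{T^c,T}$ with $|T|\le k$ has full column rank. If $\Sigma+\rho I$ is invertible, then

$$\mathcal R_\rho(h,T)=\min_{\mathrm{supp}(g)\subset T}(\Sigma h-g)^T(\Sigma+\rho I)^{-1}(\Sigma h-g). \tag{2.3}$$

Indeed, the quadratic form on the right equals $\max_u\{2u^T(\Sigma h-g)-u^T(\Sigma+\rho I)u\}$, which is at least $\mathcal R_\rho(h,T)$. Equality holds for $g=\Sigma h-(\Sigma+\rho I)u^*$, where $u^*$ attains $\mathcal R_\rho(h,T)$.

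From now on fix $\rho\in[1,p]$ and set

$$r=\frac p\rho,\qquad n_*=\frac n{1+r/n},\qquad \lambda=\sqrt{\ell/n_*}.$$

**Estimation.** Let $\theta_0=(\beta_0,\gamma_0/\sqrt\rho)\in\mathbb R^{2p}$ and $D=[\Sigma,\,-\sqrt\rho I]$, so that (2.2) reads $\mathrm E[zy]=D\theta_0$. A *batch* $B$ is a subset of the observations, and $\mathbb E_B$ is the average over it. For $\theta=(b,g)$ define

$$D_B=[\mathbb E_B[zz^T],\,-\sqrt\rho I],\qquad m_B(\theta)=\mathbb E_B[z(y-z^Tb)]+\sqrt\rho\,g.$$

The mean of $m_B(\theta)$ is $D(\theta_0-\theta)$. We weight these moments by

$$W=(\mathbb E_{B_0}[zz^T]+\rho I)^{-1}\ \text{ if } r\le n,\qquad W=I/\rho\ \text{ if } r>n,$$

where $B_0$ consists of the first $\lfloor n/8\rfloor$ observations. Write $\langle\mu,\mu'\rangle_W=\mu^TW\mu'$, with associated norm $\|\cdot\|_W$.

Our first estimator uses two further disjoint batches $B,B'$ of size $\lfloor n/4\rfloor$:

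$$\tilde\theta=(\tilde\beta,\tilde g)\in\arg\min\big\{\langle m_B(\theta),m_{B'}(\theta)\rangle_W:\ |\mathrm{supp}(b)\cup\mathrm{supp}(g)|\le s,\ \|b\|\le A\big\}. \tag{2.4}$$

Here $A$ is a bound on $\|\beta_0\|$. Independence of the batches removes the bias caused by the large number of moments.

Computing (2.4) requires a search over supports. The next two algorithms run in polynomial time. They use disjoint batches, assigned in advance, from the first half of the sample outside $B_0$. The operator $H_K$ keeps the $K$ entries of largest absolute value and sets the others to zero. The constants $\eta,c_0\in(0,1)$ are small and depend only on the constants $A,\kappa$ of Section 3.

**Algorithm 1 (Estimation).** Set $K=\lceil2s(1+4\eta^{-4})\rceil$, $t_*=\lceil4\eta^{-2}\log(1/(\sqrt s\lambda))\rceil$ and $\theta^0=0$.

*Step 1.* For $t=1,\dots,t_*$, take fresh batches $B,B'$ of size $\lfloor n/\{30(t_*-t+1)^2\}\rfloor$ and compute
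$$\theta^t=H_K\big(\theta^{t-1}+\eta D_{B'}^TW\,m_B(\theta^{t-1})\big).$$

*Step 2.* Return $\hat\theta=(\hat\beta,\hat g)=\theta^{t_*}$.

**Inference.** To debias $\hat\beta_j$ we seek $u\in\mathbb R^p$ such that $D^Tu-e^j$ is small in the sup-norm. The instrument $z^Tu$ then has covariance near one with $z_j$ and near zero with every other covariate. It also puts little weight on any single covariate, so that a few invalid ones do little harm.

**Algorithm 2 (Instruments).** Set $L=\lceil8\eta^{-2}\rceil$, and let $R$ be the largest integer with $2^R\le c_0\min(k,\lambda^{-2})$. For each $j$ in the set $S\subseteq\{1,\dots,p\}$ of interest, start from $u=0\in\mathbb R^p$ and $v=e^j\in\mathbb R^{2p}$. For stages $t=1,\dots,R$, with $k_t=2^{R-t}$, do the following.

*Step 1.* Record $\nu=\|v\|$.

*Step 2.* While $\|H_{k_t}v\|>\nu/2$, and at most $L$ times, take fresh batches $B,B'$ of size $\lfloor2^{-t/2}n/(40L)\rfloor$ and update
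$$d=\eta H_{k_t}v,\qquad u\leftarrow u+WD_Bd,\qquad v\leftarrow v-D_{B'}^TWD_Bd.$$

*Step 3.* Replace $v$ by $H_{k_t}v$.

After the last stage return $\hat u_j=u$. The same batches serve all $j\in S$.

Let $B_*$ consist of the last $N_*=\lfloor n/2\rfloor$ observations. Define

$$\check\beta_j=\hat\beta_j+\hat u_j^Tm_{B_*}(\hat\theta),\qquad \psi_j(y,z)=(z^T\hat u_j)(y-z^T\hat\beta),$$

and let $\hat\sigma_j^2$ be the sample variance of $\psi_j$ over $B_*$. Draw independent standard normal multipliers $\zeta_i$. Let $c^*_{\alpha,S}$ be the $(1-\alpha)$-quantile, given the data, of

$$\max_{j\in S}\Big|N_*^{-1/2}\sum_{i\in B_*}\zeta_i\{\psi_j(y_i,z_i)-\mathbb E_{B_*}\psi_j\}/\hat\sigma_j\Big|.$$

The confidence band is

$$\mathrm{CI}_j=\Big[\check\beta_j\pm\Big(c^*_{\alpha,S}\frac{\hat\sigma_j}{\sqrt{N_*}}+b_n\Big)\Big],\quad j\in S,\qquad\text{where } b_n=\frac{\sqrt r}{n\sqrt\ell}\,1\{r>n\}. \tag{2.5}$$

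## 3. Main Results

We begin with identification.

**Theorem 1 (Identification).**

(i) *If $\kappa_{2s}(0)>0$, then (2.2) has at most one solution $(\beta_0,\gamma_0)$ supported on a common set of at most $s$ indices.*

(ii) *Let $\Sigma$ be any covariance matrix with eigenvalues in $[1/A,A]$. There is $c=c(A)>0$ with the following property. For every estimator $\bar\beta$, which may depend on $\Sigma$, there is a Gaussian model (2.1) with $\mathrm E[zz^T]=\Sigma$, diagonal $\Gamma$, $\|\beta_0\|_0\le s$ and $\|\beta_0\|\le1$ in which*
$$\mathrm P\Big(\|\bar\beta-\beta_0\|\ge c\min\Big\{1,\frac1{\kappa_s(0)\sqrt n}\Big\}\Big)\ge\frac14.$$
*If $\kappa_s(0)=0$, two such models with different $\beta_0$ give the same law of $(y,z)$.*

The remaining results use the following conditions, where $A\ge1$ and $k\ge2s$.

**Condition A.** *(i) The data are i.i.d. from (2.1), and $|\mathrm{supp}(\beta_0)\cup\mathrm{supp}(\gamma_0)|\le s$. (ii) Every linear combination $V$ of the entries of $(z,\varepsilon)$ has subgaussian norm at most $A(\mathrm EV^2)^{1/2}$. (iii) We have $\|\beta_0\|\le A$, $\mathrm E\varepsilon^2\le A$, and $h^T\Sigma h\le A\|h\|^2$ whenever $\|h\|_0\le k$.*

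**Condition B.** *We have $\kappa_k(\rho)\ge\kappa>0$. Moreover, either $\rho\ge p/n$ or $\|\Sigma\|\le A\rho$.*

Two choices of $\rho$ are of particular interest. The choice $\rho=\max(1,p/n)$ gives $r\le n$ and allows arbitrarily large eigenvalues. The choice $\rho=1$ gives $r=p$ and covers designs with bounded spectrum. Let $\mathcal M_n$ be the class of models satisfying Conditions A and B, and put

$$\delta_n=\frac1{\kappa\sqrt n}+\frac{\sqrt r}{\kappa^2n}.$$

In the next theorem $\kappa$ may tend to zero.

**Theorem 2 (Minimax Rate).**

(i) *There is $C=C(A)$ such that, for every model in $\mathcal M_n$, with probability at least $1-C/n$,*
$$\|\tilde\beta-\beta_0\|\le C\min\{1,\ \delta_n\sqrt{s\ell}\}.$$

(ii) *There are absolute constants $A_0,c>0$ such that the following holds if $A\ge A_0$, $\kappa\le c$, $s\ge2$, $k\le p$ and $k\log(ep/k)\le cr$. For every estimator $\bar\beta$ there is a Gaussian model in $\mathcal M_n$ in which, with probability at least $1/4$,*
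$$\|\bar\beta-\beta_0\|\ge c\min\{1,\ \delta_n\sqrt{s\log(r/s)}\}.$$
*If $\Gamma$ is required to be diagonal, the same holds with the bound $c\min\{1,\delta_n\sqrt s\}$. It also holds for $|\bar\beta_1-\beta_{01}|$ with the bound $c\min\{1,\delta_n\}$.*

The upper and lower bounds over $\mathcal M_n$ agree up to constants when $pn$ is bounded by a power of $r/s$. For diagonal $\Gamma$ they agree up to a factor $\sqrt\ell$.

If $\kappa$ is fixed and $r\le n$, the upper bound is $\sqrt{s\ell/n}$, as for known $\Gamma$. If $r\gg n$, ignorance of $\Gamma$ costs a factor $\sqrt{r/n}$. For bounded spectrum and $p\gg n$, for example, the sample size needed for consistency rises from $s\log p$ to $\sqrt{sp\log p}$.

**Theorem 3 (Polynomial Time Estimation and Linear Representation).** *There are constants $C,c>0$, depending only on $A$ and $\kappa$, such that the following holds if $k\ge Cs$ and $s\lambda^2\le c$. For every model in $\mathcal M_n$, with probability at least $1-C/n$, we have $\|\hat\beta-\beta_0\|\le C\sqrt s\,\lambda$ and, for all $j\in S$,*
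$$\big|\check\beta_j-\beta_{0j}-(\mathbb E_{B_*}-\mathrm E)\psi_j\big|\le Cs\lambda(k^{-1/2}+\lambda),\qquad c\le\hat u_j^T\Sigma\hat u_j\le C(1+r/n).$$
*Here $\mathrm E\psi_j$ is computed with $\hat u_j$ and $\hat\beta$ held fixed.*

The next condition makes the remainder negligible. Its variance bound holds for Gaussian data with $\mathrm E\varepsilon^2\ge1/A$.

**Condition C.** *The constants $A$ and $\kappa$ are fixed, and $\mathrm{Var}(\varepsilon z^Tu)\ge u^T\Sigma u/A$ for all $u$. Along the given sequences,*
$$s^2\ell^2=o(k),\qquad s^2\ell^3=o(n_*),\qquad \ell^7=o(n).$$

**Theorem 4 (Simultaneous Confidence Bands).** *Fix $\alpha\in(0,1)$. Uniformly over models satisfying Conditions A, B and C, and over nonempty $S\subseteq\{1,\dots,p\}$,*
$$\mathrm P(\beta_{0j}\in\mathrm{CI}_j\ \text{for all } j\in S)\ge1-\alpha-o(1),$$
$$\max_{j\in S}\mathrm{length}(\mathrm{CI}_j)=O_{\mathrm P}\Big(\sqrt{\log(2|S|)}\Big\{\frac1{\sqrt n}+\frac{\sqrt r}n\Big\}\Big).$$
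*If $r\le n$, the coverage probability converges uniformly to $1-\alpha$.*

No lower bound on the nonzero coefficients is assumed, so mistakes in selecting regressors or instruments are allowed. For one coefficient, the length has the optimal order by Theorem 2(ii). We make no claim about efficiency constants or about adaptation to the tuning parameters $s,k,\rho,A,\kappa$.

### 3.1 Inference Requires More than Estimation

Theorem 3 gives the optimal estimation rate with $k$ of order $s$, while Condition C asks for $k\gg s^2\ell^2$. The second requirement is necessary up to its logarithmic factor.

**Theorem 5.** *There are absolute constants $A,\kappa,c>0$ and an integer $C_1$ with the following property. Suppose that $2s\le k$, $s^2/k\to\infty$, and $p\le n$ is a multiple of $2C_1k$. For all large $n$ and every estimator $\bar\beta_1$, there is a Gaussian model with diagonal $\Gamma$, satisfying Conditions A and B with $\rho=1$, in which*
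$$\mathrm P\big(\sqrt n\,|\bar\beta_1-\beta_{01}|\ge c\,(s^2/k)^{1/4}\big)\ge1/4.$$

## 4. Examples

### 4.1 Generic Designs and Models with Many Factors

Let $x=x^0+\tau Ff$, where $f\sim N(0,I_q)$ is independent of $(x^0,w,\xi)$ and $\tau\in(0,1]$. Then $\Sigma=\Sigma_0+\tau^2FF^T$, where $\Sigma_0$ is the covariance of $x^0+w$. The loading matrix $F$ is unknown to the statistician.

**Proposition 1.** *Suppose $h^T\Sigma_0h\le A\|h\|^2$ whenever $\|h\|_0\le k$. Let $k\le q\le p$, and let $F\in\mathbb R^{p\times q}$ have i.i.d. $N(0,1/q)$ entries. There are $c,C>0$ depending only on $A$ such that, if $k\log(ep/k)\le cq$, the following hold with probability at least $1-Ce^{-cq}$:*
$$\kappa_k(p/q)\ge c\tau^2,\qquad \|\Sigma\|\le\|\Sigma_0\|+9p/q,\qquad h^T\Sigma h\le(A+4)\|h\|^2\ \text{ for }\|h\|_0\le k.$$

Here $r=q$. Fix $\tau$ and suppose the other parts of Condition A hold. If $Cs\ell\le q\le n$, we recover the rate for known $\Gamma$, even when $p$ is much larger than $n$. If in addition $q\gg s^2\ell^3$, $\ell^7=o(n)$ and the variance bound in Condition C holds, the bands are asymptotically exact. The case $q=p$ shows that a small random perturbation of any design with bounded spectrum satisfies Condition B, with $k$ proportional to $p$.

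These designs need not be close to low rank, and $\Gamma$ itself need not be identified. For instance, suppose the data are Gaussian and both $x^0$ and $w$ have independent coordinates. Variance can then be moved between $x^0_j$ and $w_j$, for any $j$ outside the support of $\beta_0$, without changing the law of the data.

### 4.2 Sparse Graphical Models

Let $\Gamma$ be diagonal, and suppose that a column $h=(\mathrm E[xx^T])^{-1}e^j$ of the precision matrix has at most $s$ nonzero entries. Then $\Sigma h=e^j+\Gamma h$ is supported within the support of $h$, so $\kappa_s(0)=0$. By Theorem 1(ii), uniformly consistent estimation without side information is impossible for such a well-conditioned $\Sigma$. This includes the autoregressive design simulated in [4].

## Appendix A. Proofs of Sections 3 and 4

The constants $c,C$ may change from line to line, with the dependence allowed in the statement being proved. A *linear form* is a linear combination $V$ of the entries of $(z,\varepsilon)$. We write

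$$|V|_2=(\mathrm EV^2)^{1/2},\qquad e_B(V)=(\mathbb E_B-\mathrm E)[zV],\qquad M=D^TWD.$$

We also put $\lambda(N)=\{(\ell/N)(1+r/N)\}^{1/2}$, so that $\lambda(N)\le(n/N)\lambda$ for $N\le n$. In the proofs of upper bounds we condition on $B_0$ and work on the event of Lemma 1.

### Proof of Theorem 1

(i) Given two solutions, $h=\beta-\beta'$ and $\Sigma h=\gamma-\gamma'$ are supported on a common set $T$ with $|T|\le2s$. Hence $\mathcal R_0(h,T)=0$. This forces $h=0$, and then $\gamma=\gamma'$.

(ii) By (2.3) there are $h,g$, supported on a common set of size at most $s$, with $\|h\|=1$ and
$$(\Sigma h-g)^T\Sigma^{-1}(\Sigma h-g)=\kappa_s^2(0)\le A.$$
In particular $\|g\|\le2A$. Put $a_l=|h_l|+|g_l|$. For $0\le t\le1/(32A^2)$ define
$$\beta^t=\frac a{4A}+th,\qquad \gamma^t=\frac a{8A^2}+tg.$$
Then $\|\beta^t\|\le1$, and $0\le\gamma^t_l/\beta^t_l\le1/A$ whenever $a_l\ne0$. Thus $\gamma^t=\Gamma^t\beta^t$ for a diagonal matrix with $0\preceq\Gamma^t\preceq I/A\preceq\Sigma$.

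Let $z\sim N(0,\Sigma)$ and $y\mid z\sim N(z^T(\beta^t-\Sigma^{-1}\gamma^t),1)$. By Lemma 4, this law arises from (2.1) with parameters $(\beta^t,\Gamma^t)$. The Kullback–Leibler divergence between the samples at $t$ and at $0$ equals $nt^2\kappa_s^2(0)/2$. Apply Le Cam's two-point bound with $t=\min\{1/(32A^2),\,1/(2\kappa_s(0)\sqrt n)\}$. If $\kappa_s(0)=0$, the laws coincide. ∎

### Proof of Theorem 2(i)

Since $\|\tilde\beta-\beta_0\|\le2A$, we may assume that $\delta_n\sqrt{s\ell}$ is below a small constant. As $\kappa^2\le A$, we can then take $t=C's\ell\le\lfloor n/4\rfloor$ with $C'$ large.

Fix $\mu\in\mathbb R^p$ and linear forms $V,V'$. Lemma 2 and the independence of the batches give, with probability at least $1-Ce^{-t}$,
$$|\langle\mu,e_B(V)\rangle_W|\le C\sqrt{t/n}\,\|\mu\|_W|V|_2,\qquad |\langle e_B(V),e_{B'}(V')\rangle_W|\le C\frac{\sqrt{t(r+t)}}n|V|_2|V'|_2. \tag{A.1}$$
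The first bound also holds for $B'$.

Given $T$ with $|T|=2s$, let $V,V'$ range over the span of $\varepsilon$ and $(z_l)_{l\in T}$. Let $\mu$ range over the vectors $D(b,g)$ with $b,g$ supported on $T$. These spaces have dimension at most $4s$, and the expressions in (A.1) are bilinear. Take $1/4$-nets of the unit spheres and a union bound over the at most $p^{2s}$ sets $T$. This shows that (A.1) holds simultaneously for all these choices with probability at least $1-C/n$.

Put $\Delta=\theta_0-\tilde\theta$, $h=\beta_0-\tilde\beta$ and $V=z^Th$. Then $m_B(\tilde\theta)=D\Delta+e_B(\varepsilon+V)$ and $m_B(\theta_0)=e_B(\varepsilon)$, and likewise for $B'$. Since $\theta_0$ is feasible in (2.4),
$$\|D\Delta\|_W^2\le|\langle D\Delta,\,e_B(\varepsilon+V)+e_{B'}(\varepsilon+V)\rangle_W|+|\langle e_B(V),e_{B'}(\varepsilon+V)\rangle_W|+|\langle e_B(\varepsilon),e_{B'}(V)\rangle_W|.$$
We have $|V|_2\le\sqrt A\|h\|\le C$. Therefore
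$$\|D\Delta\|_W^2\le C\sqrt{t/n}\,\|D\Delta\|_W+C\frac{\sqrt{t(r+t)}}n\|h\|.$$
Lemma 1 gives $\|h\|\le C\|D\Delta\|_W/\kappa$. It follows that
$$\|h\|\le C\Big\{\frac{\sqrt t}{\kappa\sqrt n}+\frac{\sqrt{tr}}{\kappa^2n}+\frac t{\kappa^2n}\Big\}.$$
The last term is the square of the first, and is dominated by it. ∎

### Proof of Theorem 2(ii)

We keep the joint law of $y$ and the first block of covariates fixed. The other covariates then carry information only through directions that are drawn at random.

*Step 1 (Construction).* Let $q=\lfloor r/100\rfloor$ and $\tau=C'\kappa\le1/12$, where $C'$ is a large absolute constant. Let $G=[G_1,G_2]$ be a $q\times p$ matrix of i.i.d. $N(0,1/q)$ entries, with $G_1$ square. By Lemma 5 and a union bound, the following hold with probability at least $0.99$:

- $\|G_1\|\le3$;
- $\|h\|/2\le\|Gh\|\le2\|h\|$ whenever $\|h\|_0\le k$;
- after deletion of at most $k$ columns, $G_2$ has all $q$ singular values in $[\frac12\sqrt{p/q},\,2\sqrt{p/q}]$.

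Call such a matrix $G$ *good*.

Fix $\mu\in\mathbb R^q$ with $\|\mu\|=1/2$. For $a\in\mathbb R^q$ with $\|a\|\le1/4$, set $\beta=2\mu+a$ and $\gamma=\mu+a$. Let $z^{(1)},\zeta\in\mathbb R^q$, $\zeta'\in\mathbb R^{p-q}$ and $y_0\in\mathbb R$ be independent and standard normal. Define
$$y=\mu^Tz^{(1)}+y_0,\qquad f=\tau G_1(z^{(1)}+\gamma y_0)+\zeta,\qquad z^{(2)}=G_2^Tf+\zeta',\qquad z=(z^{(1)},z^{(2)}).$$
Extend $\beta$ and $\gamma$ by zeros. The residual $\varepsilon=y_0-\gamma^Tz^{(1)}$ is uncorrelated with $z^{(1)}+\gamma y_0$. Hence $\mathrm E[z\varepsilon]=-\gamma$.

*Step 2 (The models belong to $\mathcal M_n$ when $G$ is good).* Let $E$ be a multiple of a reflection of $\mathbb R^q$ with $E\beta=a/2$. Then $\|E\|=\|a\|/(2\|\beta\|)\le1/6$. Take $\Gamma=I/2+E$ on the first block and zero elsewhere. This gives $\Gamma\beta=\gamma$ and $0\preceq\Gamma\preceq\frac34I$. If $|a_l|\le\mu_l/2$ for every $l$, the diagonal matrix with entries $\gamma_l/\beta_l$, where $0/0=0$, has the same properties.

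We have
$$\mathrm{Cov}(z^{(1)}\mid z^{(2)})\succeq\mathrm{Cov}(z^{(1)}\mid f)\succeq(1-9\tau^2)I,$$
so $\Gamma\preceq\Sigma$ by the Schur complement criterion. Also $\mathrm E\varepsilon^2-\beta^T\gamma=1-\mu^T\gamma>0$. Lemma 4 therefore applies.

Condition A and the bound $\|\Sigma\|\le Cp/q\le A_0\rho$ follow directly from the properties of $G$. To bound $\kappa_k(\rho)$, let $h=(h_1,h_2)$ be a unit vector supported on $T$, with $|T|\le k$. Then
$$\mathrm{Cov}(f,z^Th)=\tau G_1h_1+\mathrm{Cov}(f)G_2h_2,\qquad \|\mathrm{Cov}(f)-I\|\le18\tau^2.$$
The norm of this vector is at least $\frac12\|(\tau h_1,h_2)\|-36\tau^2\|h_2\|\ge\tau/4$. Outside $T$, the second block of $\Sigma h$ agrees with $G_2^T\mathrm{Cov}(f,z^Th)$. Consequently
$$\mathcal R_\rho(h,T)\ge\frac{\|(\Sigma h)_{T^c}\|^2}{\|\Sigma\|+\rho}\ge\frac{\tau^2p/(64q)}{\|\Sigma\|+\rho}\ge c\tau^2.$$
For $C'$ large this is at least $\kappa^2$.

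*Step 3 (Divergence).* Let $P_a$ be the law of the sample, averaged over $G$. The sample is obtained from $(z_i^{(1)},y_{0i},f_i)_{i\le n}$ by a randomization that does not depend on $a$. It suffices to bound the divergence for these variables. Revealing $G_1$ gives
$$\mathrm{KL}(P_a,P_{a'})\le n\tau^2\|a-a'\|^2/2.$$

For a second bound, let $X_a$ be the $n\times q$ matrix with rows $z_i^{(1)}+(\mu+a)y_{0i}$. Condition on $(z_i^{(1)},y_{0i})_{i\le n}$, whose law does not depend on $a$, and integrate over $G_1$. The $q$ columns of the matrix with rows $f_i$ are then independent $N(0,C_a)$, where $C_a=I_n+(\tau^2/q)X_aX_a^T$.

Since $C_a,C_{a'}\succeq I$, the symmetrized divergence for one column satisfies
$$\tfrac12\mathrm{tr}\{C_a^{-1}(C_a-C_{a'})C_{a'}^{-1}(C_a-C_{a'})\}\le\tfrac12\|C_a-C_{a'}\|_F^2.$$
With $d=a-a'$ and $Y=(y_{0i})_{i\le n}$,
$$X_aX_a^T-X_{a'}X_{a'}^T=(X_{a'}d)Y^T+Y(X_{a'}d)^T+\|d\|^2YY^T.$$
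The expected squared Frobenius norm of this matrix is at most $Cn^2\|d\|^2$. Combining the two bounds,
$$\mathrm{KL}(P_a,P_{a'})\le C\min\{n\tau^2,\ n^2\tau^4/q\}\|a-a'\|^2\le C\|a-a'\|^2/\delta_n^2. \tag{A.2}$$

*Step 4 (Packings).* Suppose we have $J\ge2$ vectors $a$ of norm at most $\delta$ and mutual distance at least $c\delta$. Take $\delta=c'\min\{1,\delta_n\sqrt{\log J}\}$ with $c'$ small. By (A.2) and Fano's lemma, or Le Cam's bound when $J$ is bounded [29], any estimator has error at least $c\delta/2$ with probability at least $1/3$ under some $P_a$. Hence the same event has probability at least $1/4$ for some good $G$.

The Varshamov–Gilbert bound and its sparse version supply the packings.

- For general $\Gamma$, take $\mu=e^1/2$ and $(s-1)$-sparse vectors $a$. This gives $\log J\ge cs\log(r/s)$.
- For diagonal $\Gamma$, take $\mu_l=1/(2\sqrt s)$ and $a_l\in\{0,\delta/\sqrt s\}$ for $l\le s$, with zeros elsewhere. This gives $\log J\ge cs$.
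- For one coordinate, take $\mu=e^1/2$ and $a\in\{0,\delta e^1\}$. ∎

### Proof of Theorem 3

Each update in Algorithms 1 and 2 uses batches independent of the current iterate, so Lemma 3 applies conditionally on the past. There are at most $(p+1)n$ updates. The total probability of failure is therefore at most $C/n$. All batches have at least $5\ell$ elements, because $t_*\lambda$ is small and $2^{R/2}\le\sqrt{c_0}/\lambda$.

*Step 1 (Estimation).* Let $\theta$ be supported on a set $S_0$ of size $s_0<K$, and let $J$ be the set of indices kept by $H_Kv$. Then $H_Kv-\theta=(v-\theta)_{J\cup S_0}-v_{S_0\setminus J}$. Entries in $J$ dominate those outside it, so
$$\|v_{S_0\setminus J}\|^2\le\frac{s_0}{K-s_0}\|(v-\theta)_{J\setminus S_0}\|^2.$$
With $s_0=2s$ and our choice of $K$, this yields
$$\|H_Kv-\theta_0\|\le(1+\eta^2/2)\|(v-\theta_0)_{J\cup S_0}\|. \tag{A.3}$$

Put $\Delta_t=\theta_0-\theta^t$, and write $\theta^{t-1}=(b,g)$. Apply Lemma 3 with $\mu=D\Delta_{t-1}$ and $V=y-z^Tb$. The vector thresholded at step $t$ is then $\theta^{t-1}+\eta M\Delta_{t-1}+\eta\epsilon_t$, where
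$$\|\epsilon_t\|_\infty\le C(t_*-t+1)^2\lambda(1+\|\Delta_{t-1}\|).$$
The set $U=J\cup S_0\cup\mathrm{supp}(\theta^{t-1})$ has at most $2K+2s\le k$ elements. Lemma 1 gives $\|I-\eta M_{U,U}\|\le1-\eta^2$. Moreover, $t_*^2\sqrt s\lambda$ is as small as we wish when $s\lambda^2$ is small. Thus (A.3) implies
$$\|\Delta_t\|\le(1-\eta^2/4)\|\Delta_{t-1}\|+C(t_*-t+1)^2\sqrt s\,\lambda.$$
We have $\|\Delta_0\|\le C$, since $\|\gamma_0\|^2=-\mathrm E[\varepsilon z^T\gamma_0]\le A\|\gamma_0\|$. Iterating, and using the sparsity of $\hat\theta-\theta_0$, we obtain
$$\|\hat\theta-\theta_0\|\le C\sqrt s\,\lambda,\qquad \|\hat\theta-\theta_0\|_1\le Cs\lambda. \tag{A.4}$$

*Step 2 (Each stage of Algorithm 2 halves $\|v\|$).* Fix $j$ and a stage $t$. Let $v^0$ be its initial vector, so that $\nu=\|v^0\|$. Let $d^0,\dots,d^{l_*-1}$ be its increments, where $l_*\le L$. Put $a^l=\sum_{i<l}d^i$, and let $v^l$ be the value of $v$ after $l$ updates.

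For an increment $d=(b,g)$, apply Lemma 3 with $\mu=Dd$ and $V=z^Tb$. It gives
$$v^l=v^0-Ma^l+\epsilon^l,\qquad \|\epsilon^l\|_\infty\le C2^{t/2}\lambda\sum_{i<l}\|d^i\|.$$
Consider $Q(a)=\frac12a^TMa-a^Tv^0$. We have $(v^l)^Td^l=\|d^l\|^2/\eta$ and $(d^l)^TMd^l\le\|d^l\|^2/\eta$. Hence
$$Q(a^{l+1})-Q(a^l)\le-\frac{\|d^l\|^2}{2\eta}+\sqrt{k_t}\,\|\epsilon^l\|_\infty\|d^l\|.$$
Note that $\sqrt{k_t}\,2^{t/2}\lambda=2^{R/2}\lambda\le\sqrt{c_0}$. Summing over $l$ and taking $c_0$ small,
$$Q(a^{l_*})\le-\Big(\frac1{2\eta}-CL\sqrt{c_0}\Big)\sum_l\|d^l\|^2\le-\frac1{4\eta}\sum_l\|d^l\|^2.$$

On the other hand, $\|a^{l_*}\|_0\le L2^R\le k$. So Lemma 1 gives
$$Q(a^{l_*})\ge\frac\eta2\|a^{l_*}\|^2-\nu\|a^{l_*}\|\ge-\frac{\nu^2}{2\eta}.$$
Therefore $\sum_l\|d^l\|^2\le2\nu^2$. Every executed update has $\|d^l\|>\eta\nu/2$, so $l_*<8\eta^{-2}\le L$. The loop thus ends because $\|H_{k_t}v\|\le\nu/2$.

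By induction, $\|v\|\le2^{-t}$ at the end of stage $t$, and the increments of that stage satisfy $\sum_l\|d^l\|\le C2^{-t}$.

*Step 3 (Properties of the instrument).* The vector $e^j-D^Tu-v$ is initially zero. It changes in two ways.

- An update adds $(D_{B'}-D)^TWD_Bd$. By Lemma 3, these terms have total sup-norm at most $C2^{-t/2}\lambda$ in stage $t$.
- The truncation adds $v-H_{k_t}v$. Its sup-norm is at most $\|H_{k_t}v\|/\sqrt{k_t}\le2^{-t/2}2^{-R/2}$.

Both bounds are summable in $t$, and at the end $\|v\|\le2^{-R}$. Hence
$$\|D^T\hat u_j-e^j\|_\infty\le C(2^{-R/2}+\lambda)\le C(k^{-1/2}+\lambda). \tag{A.5}$$
Lemma 3 also gives
$$\|\Sigma^{1/2}\hat u_j\|\le C\sum_t2^{-t}\,2^{t/4}\sqrt{1+r/n}\le C\sqrt{1+r/n}.$$
By (A.5), $(\Sigma\hat u_j)_j\ge1/2$. The Cauchy–Schwarz inequality then gives $\hat u_j^T\Sigma\hat u_j\ge1/(4A)$.

*Step 4 (Representation).* The definition of $\check\beta_j$ gives the identity
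$$\check\beta_j-\beta_{0j}=(\mathbb E_{B_*}-\mathrm E)\psi_j+(D^T\hat u_j-e^j)^T(\theta_0-\hat\theta).$$
The last term is bounded by Hölder's inequality, (A.4) and (A.5). ∎

### Proof of Theorem 4

Condition on the observations outside $B_*$. They determine the event constructed in the proof of Theorem 3, and we work on that event. All the estimates below are uniform in the model.

Let $\sigma_j^2=\mathrm{Var}(\psi_j)$. By Condition A and (A.4),
$$\{\mathrm E(\psi_j-\varepsilon z^T\hat u_j)^2\}^{1/2}\le C\sqrt s\,\lambda\,\|\Sigma^{1/2}\hat u_j\|.$$
Together with Condition C, this shows that $\sigma_j$ is comparable to $\|\Sigma^{1/2}\hat u_j\|$. Hence $c\le\sigma_j\le C\sqrt{1+r/n}$. The variables $X_j=(\psi_j-\mathrm E\psi_j)/\sigma_j$ have unit variance and bounded subexponential norm.

Let $Z$ be the maximum absolute entry of a centered Gaussian vector with the covariance of $(X_j)_{j\in S}$. We use four known facts.

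(a) The Kolmogorov distance between $\max_j\sqrt{N_*}|\mathbb E_{B_*}X_j|$ and $Z$ is at most $C(\ell^7/n)^{1/6}$ [10, Proposition 2.1].

(b) The variable $Z$ falls in any given interval of length $\delta$ with probability at most $C\delta\sqrt\ell$ [10, Lemma A.1].

(c) We have $\mathrm E\max_{j,l}|(\mathbb E_{B_*}-\mathrm E)X_jX_l|\le C(\sqrt{\ell/n}+\ell^3/n)$ [9, Lemma 1].

(d) Replacing the correlation matrix defining $Z$ by another within entrywise distance $\Delta$ changes its distribution function by at most $C\Delta^{1/3}\{1\vee\log(2p/\Delta)\}^{2/3}$ [9, Theorem 2].

The sample means of the $X_j$ are uniformly $O_{\mathrm P}(\sqrt{\ell/n})$. By (c), both $\max_j|\hat\sigma_j/\sigma_j-1|$ and the entrywise error of the sample correlation matrix are therefore $o_{\mathrm P}(\ell^{-2})$. By (d), $c^*_{\alpha,S}$ lies between the $(1-\alpha-o(1))$- and $(1-\alpha+o(1))$-quantiles of $Z$ with probability tending to one. By (a) and (b),
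$$\mathrm P\Big(\max_{j\in S}\sqrt{N_*}\,|(\mathbb E_{B_*}-\mathrm E)\psi_j|/\hat\sigma_j\le c^*_{\alpha,S}\Big)\to1-\alpha.$$
This remains true if the maximum is perturbed by $o_{\mathrm P}(\ell^{-1/2})$.

Under Condition C, the remainder in Theorem 3 is $o((n_*\ell)^{-1/2})$. If $r\le n$, it produces exactly such a perturbation, and the coverage tends to $1-\alpha$. If $r>n$, it is eventually smaller than $b_n$, and the coverage is at least $1-\alpha-o(1)$. The bound on the length follows from $c^*_{\alpha,S}\le\{2\log(2|S|/\alpha)\}^{1/2}$. ∎

### Proof of Theorem 5

We reduce to estimating the center of a sparse normal mixture, a problem of the type studied in [7].

*Step 1 (Design).* Let $q=C_1k$. By Lemma 5 and a union bound, for $C_1$ large there is a $q\times q$ matrix $G$ with entries $\pm q^{-1/2}$ and $\|G\|\le C$ that has the following property. Any submatrix of $G$ or $G^T$ formed by keeping at most $k$ columns and deleting at most $k$ rows has least singular value at least $1/2$. Changing signs of columns, we may assume that the first row of $G$ is positive.

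Let $J$ be the $p\times p$ block diagonal matrix with blocks $\begin{pmatrix}0&G\\G^T&0\end{pmatrix}$. Put $\Sigma=(I+\tau J)^{-1}$, where $\tau$ is a small absolute constant. Then $\|\Sigma-I+\tau J\|\le C\tau^2$. Hence $\|(\Sigma h)_{T^c}\|\ge\tau\|h\|/4$ for $h$ supported on $T$ with $|T|\le k$, and $\kappa_k(1)\ge c\tau$. Moreover,
$$\Sigma^{-1}e^1=e^1+\tau q^{-1/2}\mathbf 1_U,\qquad U=\{q+1,\dots,2q\}.$$

*Step 2 (Hypotheses).* In both hypotheses, $z\sim N(0,\Sigma)$ and $y\mid z\sim N(z^Tb,1)$. With $C_2$ a large constant, put
$$\pi=\frac s{2q},\qquad a=\frac{\sqrt q}{4s},\qquad \delta^2=\frac a{C_2n},\qquad t=\frac{\pi\delta\sqrt q}\tau.$$
Then $a\to0$, and $t$ is of order $(s^2/k)^{1/4}n^{-1/2}$, which tends to zero.

Under the first hypothesis, $\Gamma=0$ and $b=\beta_0=e^1/2-\delta\omega$. Here $\omega$ is supported on $U$ and has i.i.d. Bernoulli$(\pi)$ entries there. With probability tending to one, $\beta_0$ is $s$-sparse and has norm at most one.

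Under the second hypothesis, $\beta_0=(1/2+t)e^1$ and $\gamma_0=te^1$. This corresponds to a diagonal $\Gamma$ whose only nonzero entry is $\Gamma_{11}=t/(1/2+t)$. By Lemma 4 it gives a valid model with
$$b=\beta_0-\Sigma^{-1}\gamma_0=e^1/2-\pi\delta\mathbf 1_U.$$
The two values of $\beta_{01}$ differ by $t$.

*Step 3 (Distance).* Let $Z_U$ be the $n\times q$ matrix of covariates in $U$. Since $q\le n$, we have $\|Z_U\|^2\le C_2n$ with probability tending to one. On this event, the responses can be generated from the design and one observation $Y\sim N(b_U,I/(C_2n))$. To do so, add to $Z_UY$ the known contribution of the first covariate and independent noise with covariance $I-Z_UZ_U^T/(C_2n)$.

It remains to compare the two laws of $Y$. Let $\omega_1,\omega_1'$ be independent Bernoulli$(\pi)$ variables. Using $e^u\le1+u+u^2$ for $|u|\le1$,
$$1+\chi^2=\big(\mathrm E\,e^{a(\omega_1-\pi)(\omega_1'-\pi)}\big)^q\le\exp(qa^2\pi^2)=e^{1/64}.$$
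The total variation distance between the hypotheses is thus at most $0.1+o(1)$. Le Cam's bound completes the proof. ∎

### Proof of Proposition 1

Let $\rho=p/q$. It suffices to consider sets with $|T|=k$. By Lemma 5, outside an event of probability $Ce^{-cq}$, we have $\|F\|^2\le9\rho$ and every row submatrix $F_T$ has singular values in $[1/2,2]$. This gives the last two claims.

Fix $T$. Since $\mathrm{tr}\,\Sigma_0\le Ap$, at most $p/4$ eigenvalues of $(\Sigma_0)_{T^c,T^c}$ exceed $4A$. Let $\mathcal E\subset\mathbb R^{T^c}$ be the orthogonal complement of the corresponding eigenvectors and of the columns of $(\Sigma_0)_{T^c,T}$. This space is deterministic and has dimension at least $p/2$. Let $P$ be the projection onto it.

For $u\in\mathcal E$ and $h$ supported on $T$,
$$u^T\Sigma h=\tau^2u^TF_{T^c}F_T^Th_T,\qquad u^T(\Sigma+\rho I)u\le(4A+10)\rho\|u\|^2.$$
Maximizing over $u\in\mathcal E$ gives $\mathcal R_\rho(h,T)\ge c\tau^4\|PF_{T^c}F_T^Th_T\|^2/\rho$.

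Given $F_T$, the matrix $F_{T^c}F_T^T$ has the law of $q^{-1/2}G(F_TF_T^T)^{1/2}$, where $G$ is a standard Gaussian $(p-k)\times k$ matrix. By Lemma 5, the least singular value of $PG$ is at least $\sqrt p/2$ with probability at least $1-2e^{-cp}$. In that case $\mathcal R_\rho(h,T)\ge c\tau^4\|h\|^2$. A union bound over $T$ finishes the proof. ∎

## Appendix B. Auxiliary Lemmas

**Lemma 1.** *Under Conditions A and B there are $c,C>0$, depending only on $A$, such that with probability at least $1-Ce^{-cn}$,*
$$c(\Sigma+\rho I)^{-1}\preceq W\preceq C(\Sigma+\rho I)^{-1}. \tag{B.1}$$
*On this event the following hold.*

(i) *$\|W^{1/2}\Sigma W^{1/2}\|\le C$ and $\mathrm{tr}(W\Sigma)\le Cr$.*

(ii) *If $d=(b,g)$ and $|\mathrm{supp}(b)\cup\mathrm{supp}(g)|\le k$, then $\|Dd\|_W\ge c\kappa\|b\|$. For sufficiently small $\eta=\eta(A,\kappa)>0$, such vectors also satisfy*
$$\eta\|d\|^2\le d^TMd\le\eta^{-1}\|d\|^2.$$

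*Proof.* If $r>n$, then $\|\Sigma\|\le A\rho$ and (B.1) is immediate.

Let $r\le n$. The vector $(\Sigma+C'\rho I)^{-1/2}z$ has a covariance matrix $\Omega$ with $\|\Omega\|\le1$ and $\mathrm{tr}\,\Omega\le An/C'$. By [18, Theorem 9], its sample covariance from $N$ observations is within $C(\sqrt\delta+\delta)$ of $\Omega$ in operator norm, with probability at least $1-e^{-t}$. Here $\delta=(\mathrm{tr}\,\Omega+t)/N$ and $t\ge1$. Take $C'$ large and $t=cn$, so that the error is at most $1/2$. Then $\mathbb E_{B_0}[zz^T]+C'\rho I$ lies between $1/2$ and $3/2$ times $\Sigma+C'\rho I$. This implies (B.1).

Part (i) follows from (B.1) and $\mathrm{tr}\,\Sigma\le Ap$. The first claim in (ii) follows from (B.1) and (2.3). Next, $\|\Sigma b\|_W^2\le Cb^T\Sigma b\le C\|b\|^2$ and $\rho\|g\|_W^2\le C\|g\|^2$, which give the upper bound on $d^TMd$. By the Cauchy–Schwarz inequality and $\rho\ge1$,
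$$\rho\|g\|_W^2\ge\frac{c\rho\|g\|^4}{g^T(\Sigma+\rho I)g}\ge\frac{c\|g\|^2}{A+1}.$$
Hence $\|g\|\le C(\|Dd\|_W+\|b\|)\le C\|Dd\|_W/\kappa$. This gives the lower bound. ∎

**Lemma 2.** *Assume Condition A and fix $W$ satisfying (B.1). Let $B$ be a batch of size $N$, let $1\le t\le N$, let $V$ be a linear form and let $u\in\mathbb R^p$. Each of the following bounds holds with probability at least $1-2e^{-t}$:*
$$|u^Te_B(V)|\le C\sqrt{t/N}\,\|\Sigma^{1/2}u\|\,|V|_2,\qquad \|e_B(V)\|_W\le C\sqrt{(r+t)/N}\,|V|_2.$$
*Moreover, $\|\Sigma^{1/2}W\mu\|\le C\|\mu\|_W$ for every $\mu$.*

*Proof.* The last claim follows from Lemma 1(i). Take $|V|_2=1$. The product $(z^Tu)V$ has subexponential norm at most $C\|\Sigma^{1/2}u\|$. Bernstein's inequality gives the first bound. With $m=\lceil t\rceil$ it also gives
$$\mathrm E|u^Te_B(V)|^{2m}\le(Cm\,u^T\Sigma u/N)^m.$$
Substitute $u=W^{1/2}\zeta$, where $\zeta$ is an independent standard Gaussian vector, and integrate. This yields
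$$(2m-1)!!\;\mathrm E\|e_B(V)\|_W^{2m}\le(Cm/N)^m\,\mathrm E(\zeta^TW^{1/2}\Sigma W^{1/2}\zeta)^m\le\{Cm(r+m)/N\}^m.$$
The last step uses Gaussian concentration and Lemma 1(i). Since $(2m-1)!!\ge(m/e)^m$, Markov's inequality gives the second bound. ∎

**Lemma 3.** *Assume Conditions A and B and fix $W$ satisfying (B.1). Let $B,B'$ be disjoint batches of size $N\ge5\ell$. Fix $\mu\in\mathbb R^p$ and a linear form $V$ with $\|\mu\|_W+|V|_2\le\omega$, and put $u=W\{\mu+e_B(V)\}$. With probability at least $1-C(pn)^{-4}$,*
$$\|\Sigma^{1/2}u\|\le C\omega\sqrt{1+r/N},\qquad \|D^T(u-W\mu)\|_\infty+\|(D_{B'}-D)^Tu\|_\infty\le C\omega\lambda(N).$$

*Proof.* Use Lemma 2 with $t=5\ell$. The first claim follows from $\|\Sigma^{1/2}u\|\le C(\|\mu\|_W+\|e_B(V)\|_W)$.

The $l$th entry of $D^T(u-W\mu)$ is $(WDe^l)^Te_B(V)$, and $\|\Sigma^{1/2}WDe^l\|\le C$ by Lemma 1. So this entry is at most $C\omega\sqrt{\ell/N}$ in absolute value.

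The nonzero entries of $(D_{B'}-D)^Tu$ are $u^Te_{B'}(z_l)$ for $l\le p$. Conditionally on $B$, each is at most $C\sqrt{\ell/N}\,\|\Sigma^{1/2}u\|$ in absolute value. A union bound over $l$ completes the proof. ∎

**Lemma 4.** *Let $(y,z)$ be centered Gaussian with $\mathrm E[zz^T]=\Sigma$, and put $\varepsilon=y-z^T\beta$. Suppose that $0\preceq\Gamma\preceq\Sigma$, $\Gamma\beta=-\mathrm E[z\varepsilon]$ and $\beta^T\Gamma\beta\le\mathrm E\varepsilon^2$. Then the law of $(y,z)$ is generated by (2.1) with parameters $(\beta,\Gamma)$ and independent Gaussian $x,w,\xi$.*

*Proof.* Take $x\sim N(0,\Sigma-\Gamma)$, $w\sim N(0,\Gamma)$ and $\xi\sim N(0,\mathrm E\varepsilon^2-\beta^T\Gamma\beta)$. Then $(x+w,\ \xi-w^T\beta)$ has the same covariance as $(z,\varepsilon)$. ∎

**Lemma 5** ([30, Corollary 5.35 and Theorem 5.39]). *Let an $N\times m$ matrix, $N\ge m$, have i.i.d. standard normal or Rademacher entries. With probability at least $1-2e^{-ct^2}$, all its singular values lie within $C\sqrt m+t$ of $\sqrt N$. The constants are absolute, and $C=1$ in the normal case.*

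## References

[1] A. Agarwal, D. Shah, D. Shen and D. Song. On robustness of principal component regression. *J. Amer. Statist. Assoc.*, 2021.

[2] J. Angrist and A. Krueger. Split-sample instrumental variables estimates of the return to schooling. *J. Bus. Econom. Statist.*, 1995.

[3] J. Bai and S. Ng. Instrumental variable estimation in a data rich environment. *Econometric Theory*, 2010.

[4] A. Belloni, V. Chernozhukov and A. Kaul. Confidence bands for coefficients in high dimensional linear models with error-in-variables. arXiv:1703.00469, 2017.

[5] A. Belloni, M. Rosenbaum and A. Tsybakov. Linear and conic programming estimators in high dimensional errors-in-variables models. *J. R. Stat. Soc. B*, 2017.

[6] T. Blumensath and M. Davies. Iterative hard thresholding for compressed sensing. *Appl. Comput. Harmon. Anal.*, 2009.

[7] T. Cai and J. Jin. Optimal rates of convergence for estimating the null density and proportion of nonnull effects in large-scale multiple testing. *Ann. Statist.*, 2010.

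[8] J. Chao and N. Swanson. Consistent estimation with a large number of weak instruments. *Econometrica*, 2005.

[9] V. Chernozhukov, D. Chetverikov and K. Kato. Comparison and anti-concentration bounds for maxima of Gaussian random vectors. *Probab. Theory Related Fields*, 2015.

[10] V. Chernozhukov, D. Chetverikov and K. Kato. Central limit theorems and bootstrap in high dimensions. *Ann. Probab.*, 2017.

[11] S. Cui, X. Guo, S. Yang and Z. Zhang. Double-estimation-friendly inference for high-dimensional measurement error models with non-sparse adaptability. arXiv:2409.16463, 2024.

[12] A. Datta and H. Zou. CoCoLasso for high-dimensional error-in-variables regression. *Ann. Statist.*, 2017.

[13] D. Donoho and X. Huo. Uncertainty principles and ideal atomic decomposition. *IEEE Trans. Inform. Theory*, 2001.

[14] E. Gautier and A. Tsybakov. High-dimensional instrumental variables regression and confidence sets. Preprint, 2011.

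[15] P. Jain, A. Tewari and P. Kar. On iterative hard thresholding methods for high-dimensional M-estimation. *NeurIPS*, 2014.

[16] F. Jiang, Y. Zhou, J. Liu and Y. Ma. On high-dimensional Poisson models with measurement error: hypothesis testing for nonlinear nonconvex optimization. *Ann. Statist.*, 2023.

[17] H. Kang, A. Zhang, T. Cai and D. Small. Instrumental variables estimation with some invalid instruments and its application to Mendelian randomization. *J. Amer. Statist. Assoc.*, 2016.

[18] V. Koltchinskii and K. Lounici. Concentration inequalities and moment bounds for sample covariance operators. *Bernoulli*, 2017.

[19] M. Li, R. Li and Y. Ma. Inference in high-dimensional linear measurement error models. *J. Multivariate Anal.*, 2021.

[20] A. Javanmard and A. Montanari. Confidence intervals and hypothesis testing for high-dimensional regression. *J. Mach. Learn. Res.*, 2014.

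[21] P.-L. Loh and M. Wainwright. High-dimensional regression with noisy and missing data: provable guarantees with nonconvexity. *Ann. Statist.*, 2012.

[22] S. Mallat and Z. Zhang. Matching pursuits with time-frequency dictionaries. *IEEE Trans. Signal Process.*, 1993.

[23] A. Mikusheva and L. Sun. Inference with many weak instruments. *Rev. Econ. Stud.*, 2022.

[24] N. Pfister and J. Peters. Identifiability of sparse causal effects using instrumental variables. *UAI*, 2022.

[25] O. Reiersøl. Identifiability of a linear relation between variables which are subject to error. *Econometrica*, 1950.

[26] M. Rosenbaum and A. Tsybakov. Sparse recovery under matrix uncertainty. *Ann. Statist.*, 2010.

[27] M. Rudelson and S. Zhou. Errors-in-variables models with dependent measurements. *Electron. J. Stat.*, 2017.

[28] D. Tang, D. Kong and L. Wang. The synthetic instrument: from sparse association to sparse causation. Preprint, 2023.

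[29] A. Tsybakov. *Introduction to Nonparametric Estimation*. Springer, 2009.

[30] R. Vershynin. Introduction to the non-asymptotic analysis of random matrices. In *Compressed Sensing*, Cambridge University Press, 2012.
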